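# Two-Fluid Hydrodynamics of a Complex Charged Scalar Field at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Klein–Gordon–Maxwell equations with a temperature-dependent Mexican-hat potential are coupled to a dynamical thermal bath. Their exact hydrodynamical form is shown to be symmetric hyperbolic, with coefficients independent of the ratio $\varepsilon$ of microscopic to macroscopic scales, apart from one antisymmetric term. For prepared data, the field solution exists as long as the corresponding relativistic two-fluid flow remains smooth, stable and condensed. It converges to that flow at the optimal rate $\varepsilon^2$ and has an expansion to all orders. For an irrotational bath the stability condition is explicit and sharp: beyond it, the limit fails in a time of order $\varepsilon|\ln\varepsilon|$. The first law is obtained in closed form, and the range of validity is related to the symmetry breaking and condensation temperatures.

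## I. Introduction

In field theory, Bose–Einstein condensation appears as the breaking of a $U(1)$ symmetry (Kapusta [1]). At finite temperature the condensed system has two components. Its flow is expected to obey Landau's two-fluid equations, in their relativistic form (Carter and Khalatnikov [2]).

Matos, Castellanos and Suárez [3] wrote the Klein–Gordon (KG) equation of a charged field in a thermal bath as a generalized Gross–Pitaevskii (GP) equation, and derived hydrodynamical and thermodynamical equations from it. There the temperature is prescribed, so the bath does not respond to the field. Their hydrodynamical equations also retain the quantum potential, and no statement is made about when it can be dropped.

Two-fluid coefficients have been computed from field theory for uniform states (Alford et al. [4]). Models coupling a scalar field to a moving fluid are well established (Ignatius et al. [5], Mitra et al. [6]) and are in current use for superfluids [7]. As far as we know, their two-fluid limit has only been taken formally. The hyperbolicity of the limiting fluid equations has been studied separately (Gavassino [8], Feng et al. [9]).

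The rigorous limits closest to ours concern zero temperature. They were obtained for the Schrödinger equation (Grenier [10]) and for the KG equation with a nonrelativistic limiting fluid (Lin and Wu [11]). The strongest relativistic results known to us are those of Salvi. He derived the Euler equations from the neutral self-interacting field [12], and the pressureless Euler–Maxwell equations from the charged field without self-interaction [13]. Both limits hold in Lebesgue norms, and Ref. [12] notes that the WKB method does not close for the KG equation.

This work treats the self-interaction, the Maxwell field and a dynamical bath together. Theorem 1 gives existence on the full time interval of the two-fluid flow, uniform convergence at the optimal rate, and corrections to all orders. Theorem 2 locates the boundary of validity. The key step is to use the quantum potential, in place of the amplitude, as an unknown.

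Several tools are borrowed. The symmetrizer extends the energy current of Christodoulou [14]. The estimates with scaled derivatives follow Guès [15], and the passage from linear to nonlinear instability follows Grenier [16]. The two-stream instability itself is known (Andersson et al. and Haber et al. [17]).

Sec. II defines the model and Sec. III gives its GP form. Sec. IV proves the hydrodynamical limit. Sec. V treats the thermodynamics and the stability condition, Sec. VI the condensation temperature, and Sec. VII concludes.

## II. Gauge symmetry breaking

### A. Temperature corrections

We use $\hbar=c=k_B=1$, the signature $(+,-,-,-)$ and $n=|\Phi|^2$. The one-loop potential of Ref. [3] is

$$
V(n,T,x)=-m_{\rm eff}^2\,n+\frac{\lambda}{2}n^2+\frac{\lambda}{4}T^2n-aT^4,\qquad a=\frac{\pi^2}{90}. \tag{1}
$$

The trap enters through $m_{\rm eff}(x)$, and the symmetry breaking temperature is $T_{SB}=2m_{\rm eff}/\sqrt\lambda$.

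We take the effective potential as the definition of the model. It may be any smooth function for which, with $s=-V_T$ the entropy density and subscripts denoting derivatives,

$$
V_{nn}>0,\qquad 0<s<Ts_T. \tag{2}
$$

The sound speed of the bath at fixed $n$ is then $c_b=(s/Ts_T)^{1/2}<1$.

### B. The potential and the dynamics

Let $\varepsilon$ be the ratio of the microscopic length to the scale of the flow, and use the latter as the unit of length. We write the physical charge as $\varepsilon e$, so that the London length is comparable to the scale of the flow. This is the scaling of Ref. [13], with $\varepsilon$ in the role of $\hbar$. With $D_\mu=\varepsilon\partial_\mu+ieA_\mu$ and $F=dA$,

$$
D_\mu D^\mu\Phi+V_n\Phi=0,\qquad \partial_\mu F^{\mu\nu}=eJ^\nu+J^\nu_{\rm ext}. \tag{3}
$$

Here $J^\mu=-2\,{\rm Im}(\Phi^*D^\mu\Phi)$, and $J_{\rm ext}$ is a given smooth conserved current, such as a neutralizing background.

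The bath is an ideal fluid with four-velocity $v$. With $\theta_\mu=Tv_\mu$ and $(d\theta)_{\mu\nu}=\partial_\mu\theta_\nu-\partial_\nu\theta_\mu$, its equations are

$$
\partial_\mu(sv^\mu)=0,\qquad v^\mu(d\theta)_{\mu\nu}=0. \tag{4}
$$

Sec. V shows that the balance of energy and momentum forces this choice. All gauge-invariant quantities are taken $2\pi$-periodic in the three space directions.

## III. The generalized Gross–Pitaevskii equation

For any reference mass $m$, the substitution $\Phi=\Psi e^{-imt/\varepsilon}$ turns the KG equation into

$$
i\varepsilon\,\partial_t\Psi=\frac{1}{2m}D_\mu D^\mu\Psi+eA_0\Psi+\frac{V_n(|\Psi|^2,T,x)-m^2}{2m}\,\Psi. \tag{5}
$$

This is the generalized GP equation of Ref. [3] in our conventions. The fields $A$ and $T$ are now unknowns, determined by Eqs. (3) and (4). Since the substitution is exact, all the results below apply to Eq. (5).

## IV. The hydrodynamical version

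### A. Exact equations and two-fluid equations

Write $\Phi=Re^{-iS/\varepsilon}$ with $R>0$, and set $u_\mu=\partial_\mu S-eA_\mu$. Then

$$
D_\mu D^\mu\Phi=e^{-iS/\varepsilon}\left[\varepsilon^2\Box R-R\,u\cdot u-i\varepsilon R^{-1}\partial_\mu(R^2u^\mu)\right].
$$

Define

$$
\Lambda(R,u,\theta,x)=R^2\,u\cdot u-V\big(R^2,\sqrt{\theta\cdot\theta},x\big),
$$

$$
J^\mu=\frac{\partial\Lambda}{\partial u_\mu}=2R^2u^\mu,\qquad s^\mu=\frac{\partial\Lambda}{\partial\theta_\mu}=sv^\mu,\qquad h=\Lambda_R. \tag{6}
$$

Equations (3) and (4) become

$$
\begin{aligned}
&\partial_\mu J^\mu=0, && du=-eF,\\
&\partial_\mu s^\mu=0, && s^\mu(d\theta)_{\mu\nu}=0,\\
&\partial_\mu F^{\mu\nu}=eJ^\nu+J^\nu_{\rm ext}, && dF=0,
\end{aligned} \tag{7}
$$

together with

$$
h=2\varepsilon^2\Box R. \tag{8}
$$

Conversely, the Poincaré lemma recovers $A$, $S$ and $\Phi$ from any solution of Eqs. (7) and (8). We call these the *field equations*.

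The *two-fluid equations* are Eq. (7) with $h=0$. This condition eliminates $R$ and turns $\Lambda$ into the generalized pressure of Ref. [2].

The rest of this section does not use the particular form of $\Lambda$. It may be any smooth function. For example, it may depend on $u\cdot\theta$, which describes entrainment and a charged thermal cloud.

### B. Symmetric form

Fix a smooth solution $(\bar R,\bar u,\bar\theta,\bar F)$ of the two-fluid equations on $0\le t\le t_*$, with $\bar R>0$. Our first hypothesis on it is:

**(H1)** $\Lambda_{RR}<0$, and the Hessian of $\Lambda$ in $(u_0,\theta_0)$ is positive definite.

Near this solution we can therefore use $h$ in place of $R$. Introduce $q_\mu=\varepsilon\partial_\mu R$, collect the three covectors as $p=(p^1,p^2,p^3)=(u,\theta,q)$, and define the Legendre transform

$$
P(p,h,x)=\Lambda-hR+q\cdot q.
$$

The derivatives $P^\mu_I=\partial P/\partial p^I_\mu$ are $(J^\mu,s^\mu,2q^\mu)$, and $P_h=-R$.

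Let $\mathcal B$ be the Hessian of $P$ in $(p,h)$. Using $\delta h=\Lambda_{RR}\delta R+\Lambda_{Rp}\delta p$, its quadratic form is

$$
\mathcal B[\delta p,\delta h]=\Lambda_{pp}[\delta p]+2\,\delta q\cdot\delta q+\frac{(\Lambda_{Rp}\delta p-\delta h)^2}{-\Lambda_{RR}}, \tag{9}
$$

where $\Lambda_{pp}$ is the Hessian in $(u,\theta)$ at fixed $R$. The second hypothesis is:

**(H2)** At each point there is a timelike vector $\xi$, with $\xi^0=1$, such that $\mathcal B[\delta p,0]<0$ for every $\delta p\neq0$ with $\xi\cdot\delta p^I=0$, $I=1,2,3$. Moreover, one of the following holds:

- (a) $\xi^\mu=s^\mu/s^0$ works everywhere;
- (b) the bath is irrotational, $d\bar\theta=0$.

In case (a), $\xi$ is regarded as a function of the unknowns. In case (b) it is a fixed vector field. Case (b) includes every bath that starts at rest, whatever its temperature profile.

For $W=(p,h,F)$, consider the evolution part of Maxwell's equations together with

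$$
\begin{aligned}
r_I&:=\partial_\mu P^\mu_I-\varepsilon^{-1}h\,\delta_{I3}=0,\\
r^I_\nu&:=\xi^\mu(dp^I)_{\mu\nu}+e\,\xi^\mu F_{\mu\nu}\,\delta_{I1}=0,\\
r_h&:=\xi^\mu\partial_\mu P_h+\varepsilon^{-1}\xi\cdot q=0.
\end{aligned} \tag{10}
$$

We impose the following *constraints* at $t=0$: Gauss's law, the spatial parts of $dF=0$, $du=-eF$ and $q=\varepsilon\,dR$, and in case (b) the spatial part of $d\theta=0$.

These constraints propagate. The two Maxwell constraints do so by charge conservation and Faraday's law. Each of the forms $\omega=du+eF$, $\omega=q-\varepsilon\,dR$ and, in case (b), $\omega=d\theta$ satisfies $i_\xi\omega=0$ and $i_\xi d\omega=0$. The first identity and the constraint give $\omega=0$ at $t=0$. By Cartan's formula the Lie derivative of $\omega$ along $\xi$ vanishes, so $\omega\equiv0$. Hence system (10) with the constraints is equivalent to the field equations.

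To symmetrize, take a test vector $X=(\dot p,\dot h)$ and form

$$
(\xi\cdot\dot p^I)\,r_I+\dot h\,r_h-\mathcal B\big(X,(r^I_\nu,0)\big)=0. \tag{11}
$$

For a covector $\zeta$, let $\Pi_\zeta X=\big(\zeta_\nu\,\xi\cdot\dot p^I,\ (\xi\cdot\zeta)\dot h\big)$. Replace $\partial_\mu(p,h)$ by $\zeta_\mu X'$ in the principal part of Eq. (11). The first two terms give $\mathcal B(\Pi_\zeta X,X')$, while $(r^I_\nu,0)$ becomes $(\xi\cdot\zeta)X'-\Pi_\zeta X'$. The principal symbol is therefore

$$
X\cdot\mathsf M^\mu\zeta_\mu X'=\mathcal B(\Pi_\zeta X,X')+\mathcal B(X,\Pi_\zeta X')-(\xi\cdot\zeta)\,\mathcal B(X,X'), \tag{12}
$$

which is symmetric. For $\zeta=dt$, the map $\Pi=\Pi_{dt}$ is a projection, and

$$
X\cdot\mathsf M^0X=\mathcal B[\Pi X]-\mathcal B[X-\Pi X]. \tag{13}
$$

By Eq. (9) and (H1), $\mathcal B$ is positive on the range of $\Pi$. By (H2) it is negative on the kernel. Thus $\mathsf M^0>0$.

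Since $\mathsf M^0$ is linear in $\xi$, the admissible vectors $\xi$ form an open convex set. In case (b), a partition of unity therefore provides a smooth choice of $\xi$.

No equation is lost in Eq. (11). The vector $X=(r^I_\nu,0)$ lies in the kernel of $\Pi$, so testing with it gives $r^I_\nu=0$. Then $r_I=r_h=0$ follows.

Maxwell's evolution equations are already symmetric, and they couple to the other unknowns only through undifferentiated terms. The complete system is therefore

$$
\mathsf M^\mu(W,x)\,\partial_\mu W=\frac1\varepsilon\,\mathsf L(W,x)\,W+G(W,x),
\qquad X\cdot\mathsf LW=(\xi\cdot\dot q)\,h-\dot h\,(\xi\cdot q). \tag{14}
$$

The functions $\mathsf M^\mu$, $\mathsf L$ and $G$ are smooth and independent of $\varepsilon$. The matrix $\mathsf L$ is antisymmetric and acts only on $(q,h)$.

We use the standard theory of symmetric hyperbolic systems with smooth coefficients (Kato and Majda [18]). Smooth periodic data have a unique smooth local solution. It continues as long as it stays in a compact set of states with $\mathsf M^0>0$ and its first derivatives stay bounded. For linear systems it exists on the whole time interval.

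### C. Approximate solutions

Let $Y=(u,\theta,F)$. The rows of Eq. (14) belonging to $Y$ contain neither $q$ nor $\varepsilon$. We denote them by $\mathcal S(Y,h)=0$. For given $h$ they form a symmetric hyperbolic system for $Y$, and for $h=0$ they are the two-fluid evolution equations. In particular, solutions $\bar Y$ of the kind fixed above exist locally for all smooth data satisfying the constraints and hypotheses.

Fix $K\ge1$ and set

$$
Y_a=\bar Y+\sum_{j=1}^K\varepsilon^{2j}Y_j,\qquad h_a=\sum_{j=1}^K\varepsilon^{2j}h_j,\qquad
R_a=-P_h(Y_a,h_a,x),\qquad q_a=\varepsilon\,dR_a. \tag{15}
$$

Let $R_j$ be the coefficient of $\varepsilon^{2j}$ in $R_a$, so that $R_0=\bar R$. It depends only on the $(Y_i,h_i)$ with $i\le j$. Step $j$ of the construction has two parts:

1. Set $h_j=2\Box R_{j-1}$.
2. Require the coefficient of $\varepsilon^{2j}$ in $\mathcal S(Y_a,h_a)$ to vanish. This is a linear symmetric hyperbolic system for $Y_j$ with a known smooth source, so it is solvable on $[0,t_*]$.

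We choose the initial values so that $J^0$, $u_i$, $\theta$ and $F$ keep their two-fluid values. Since $P_{u_0u_0}>0$, the condition $P_{u_0}=\bar J^0$ determines $u_0=U(\mathbf x,h)$ smoothly. The $u_0$ component of $Y_j(0)$ is the coefficient of $\varepsilon^{2j}$ in $U(\mathbf x,h_a(0))$, and its other components vanish.

By construction, $\mathcal S(Y_a,h_a)=O(\varepsilon^{2K+2})$. By the invertibility shown after Eq. (13), the same bound holds for $r_I$ and $r^I_\nu$ with $I=1,2$. Also $r^3_\nu=r_h=0$ exactly, and

$$
r_3=2\varepsilon\Box R_a-\varepsilon^{-1}h_a=O(\varepsilon^{2K+1}).
$$

Thus $W_a=(Y_a,q_a,h_a)$ solves Eq. (14) up to a residual $\rho=O(\varepsilon^{2K+1})$, with all its derivatives. Furthermore $(q_a,h_a)=O(\varepsilon)$.

There are data close to $W_a(0)$ that satisfy the constraints exactly. Keep the two-fluid values of $u_i$, $\theta$ and $F$, and put

$$
h=h_a(0),\qquad u_0=U(\mathbf x,h),\qquad q_0=q_{a,0}(0),\qquad q_i=-\varepsilon\,\partial_iP_h. \tag{16}
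$$

These data differ from $W_a(0)$ by $O(\varepsilon^{2K+2})$.

### D. The limit

Define, with spatial derivatives only,

$$
\|Z\|_\varepsilon^2=\sum_{|\alpha|\le3}\|(\varepsilon\nabla)^\alpha Z\|_{L^2}^2 .
$$

The Sobolev inequality in the variable $\mathbf x/\varepsilon$ gives

$$
\|Z\|_\infty+\varepsilon\|\nabla Z\|_\infty\le C\varepsilon^{-3/2}\|Z\|_\varepsilon. \tag{17}
$$

Here and below, $C$ is independent of $\varepsilon$. Let $W$ solve Eq. (14), set $Z=W-W_a$, and assume $\delta:=\|Z(0)\|_\varepsilon\le\varepsilon^3$. We work on the maximal interval on which $\|Z\|_\varepsilon\le\varepsilon^{5/2}$. There $\|Z\|_\infty\le C\varepsilon$ and $\|\nabla Z\|_\infty\le C$.

Subtracting the equations gives

$$
\mathsf M^\mu(W)\partial_\mu Z=\varepsilon^{-1}\mathsf L(W)Z+g-\rho, \tag{18}
$$

$$
g=G(W)-G(W_a)-[\mathsf M^\mu(W)-\mathsf M^\mu(W_a)]\,\partial_\mu W_a+\varepsilon^{-1}[\mathsf L(W)-\mathsf L(W_a)]\,W_a .
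$$

The last term of $g$ is not singular, because $\mathsf L$ acts only on $(q_a,h_a)=O(\varepsilon)$. So $g$ is a function of $(x,Z)$ that vanishes at $Z=0$ and has derivatives bounded uniformly in $\varepsilon$. Moser's composition inequality [18] gives $\|g\|_\varepsilon\le C\|Z\|_\varepsilon$. Equation (18) also gives $\|\partial_tZ\|_\infty\le C$, and hence $\|\partial_\mu\mathsf M^\mu(W)\|_\infty\le C$.

Multiply Eq. (18) by $\varepsilon(\mathsf M^0)^{-1}$ and apply $(\varepsilon\nabla)^\alpha$ with $|\alpha|\le 3$. This produces commutators $[(\varepsilon\nabla)^\alpha,\mathsf N(W,x)]f$, where $\mathsf N$ is a smooth matrix and $f$ is $Z$ or $\varepsilon\partial_iZ$. Split

$$
\mathsf N(W,x)=\mathsf N(W_a,x)+\mathsf N'.
$$

The first part contributes at most $C\varepsilon\|Z\|_\varepsilon$ in $L^2$, since each derivative falling on it yields a factor $\varepsilon$. For the second part, Moser's commutator inequality [18] gives the bound

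$$
C\Big(\|\varepsilon\nabla\mathsf N'\|_\infty\sum_{|\beta|\le2}\|(\varepsilon\nabla)^\beta f\|_{L^2}+\|\mathsf N'\|_\varepsilon\|f\|_\infty\Big)\le C\varepsilon\|Z\|_\varepsilon .
$$

We used that $\|\varepsilon\nabla\mathsf N'\|_\infty$ and $\|f\|_\infty$ are at most $C\varepsilon$, and that $\|\mathsf N'\|_\varepsilon\le C\|Z\|_\varepsilon$.

Multiplying back by $\mathsf M^0/\varepsilon$, we find that $Z_\alpha=(\varepsilon\nabla)^\alpha Z$ obeys

$$
\mathsf M^\mu\partial_\mu Z_\alpha=\varepsilon^{-1}\mathsf LZ_\alpha+f_\alpha,\qquad
\|f_\alpha\|_{L^2}\le C\big(\|Z\|_\varepsilon+\varepsilon^{2K+1}\big).
$$

Take the scalar product with $Z_\alpha$ and integrate. The singular term drops out by antisymmetry. The quantity $E=\sum_\alpha\int Z_\alpha\cdot\mathsf M^0Z_\alpha$, which is comparable to $\|Z\|_\varepsilon^2$, therefore satisfies

$$
\frac{dE}{dt}\le C\big(E+\varepsilon^{4K+2}\big).
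$$

Gronwall's inequality gives $\|Z\|_\varepsilon\le C(\delta+\varepsilon^{2K+1})\le C\varepsilon^3$. For small $\varepsilon$ this is strictly below $\varepsilon^{5/2}$, so the solution and the bound extend to $t_*$.

For the data (16) with $K\ge2$, Eq. (17) yields $\|Z\|_\infty\le C\varepsilon^{7/2}$ and $\|\nabla Z\|_\infty\le C\varepsilon^{5/2}$. In particular,

$$
\Lambda_R(R,u,\theta,x)=h=2\varepsilon^2\Box\bar R+O(\varepsilon^{7/2}).
$$

The left side is Lipschitz in $(R,u,\theta)$ and vanishes on the two-fluid solution. The difference between the two solutions is thus at least of order $\varepsilon^2$ wherever $\Box\bar R\ne0$. We have proved the following.

**Theorem 1.** *Let a smooth periodic solution of the two-fluid equations on $[0,t_*]$ satisfy $\bar R>0$, (H1) and (H2), and let $K\ge1$. For all small $\varepsilon$, any smooth data that obey the constraints and have $\delta=\|W(0)-W_a(0)\|_\varepsilon\le\varepsilon^3$ generate a unique smooth solution of the field equations on all of $[0,t_*]$. This solution has $R>0$ and satisfies*

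$$
\sup_{0\le t\le t_*}\|W-W_a\|_\varepsilon\le C\big(\delta+\varepsilon^{2K+1}\big). \tag{19}
$$

*For the data (16) with $K\ge2$, the fields $(R,u,\theta,F)$ and their gradients differ from the two-fluid ones by at most $C\varepsilon^2$, uniformly in space and time. This rate is optimal unless $\Box\bar R\equiv0$.*

The prescribed bath of Ref. [3] is covered by the same proof, with $\theta$ removed from the unknowns and $T(x)$ included in $V$. If $V_{nn}>0$ and $\bar u$ is timelike, one can take $\xi=\bar u/\bar u^0$. Then Eq. (9) reduces to $2n\,\delta u\cdot\delta u+2\,\delta q\cdot\delta q<0$ on the covectors in (H2).

## V. The thermodynamics

### A. First and second laws

The stress tensor of the field and the bath is

$$
\mathcal T^\mu{}_\nu=J^\mu u_\nu+s^\mu\theta_\nu+2q^\mu q_\nu-\delta^\mu_\nu\,(\Lambda+q\cdot q).
$$

Using only the equations of the scalar field, and in particular $2q_\nu\,\partial_\mu q^\mu=h\,\partial_\nu R$, we obtain

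$$
\partial_\mu\mathcal T^\mu{}_\nu=eF_{\nu\mu}J^\mu-\frac{\partial\Lambda}{\partial x^\nu}+\theta_\nu\,\partial_\mu s^\mu+s^\mu(d\theta)_{\mu\nu}. \tag{20}
$$

The first two terms are the Lorentz force and the force of the trap. Energy and momentum balance exactly when the last two terms cancel. Contracting with $s^\nu$ shows that this is equivalent to Eq. (4).

At fixed $x$, the energy density $\mathcal E=\mathcal T^0{}_0$ obeys

$$
d\mathcal E=u_0\,dJ^0+\theta_0\,ds^0-J^i\,du_i-s^i\,d\theta_i+d\big(q_0^2+|\mathbf q|^2\big)-h\,dR. \tag{21}
$$

This is the exact first law. For the solutions generated by the data (16) with $K\ge2$, the last two terms are $O(\varepsilon^2)$, and the rest is the two-fluid first law.

Equations (7) and (8) also give

$$
u^\mu\partial_\mu u_\nu=eF_{\nu\mu}u^\mu+\tfrac12\,\partial_\nu\!\left(V_n+\varepsilon^2\frac{\Box R}{R}\right).
$$

This equation contains the terms interpreted as a viscosity in Ref. [3]. They produce no entropy, since $\partial_\mu s^\mu=0$ holds for every $\varepsilon$.

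### B. The stability condition

We now return to $\Lambda$ as in Eq. (6), with $V$ satisfying Eq. (2). At $h=0$ we have $\Lambda_{RR}=-4nV_{nn}$ and

$$
\Lambda_{pp}[\delta p]=2n\,\delta u\cdot\delta u+\frac sT\,\delta\theta\cdot\delta\theta+\Big(s_T-\frac sT\Big)(v\cdot\delta\theta)^2,
$$

$$
\Lambda_{Rp}\delta p=2R\,\big(2u\cdot\delta u-V_{nT}\,v\cdot\delta\theta\big).
$$

Thus (H1) always holds.

In the local rest frame of the bath, write $u^\mu=(\mu,w\hat{\mathbf e})$ with $w\ge0$. Here $\mu$ is the local chemical potential and $w$ is the counterflow momentum. Try $\xi\propto(1,c\,\hat{\mathbf e})$ with $|c|<c_b$. Covectors annihilating $\xi$ have the form $\delta u=(cy_\parallel,-\mathbf y)$ and $\delta\theta=(cz_\parallel,-\mathbf z)$. Omitting the $q$ part, which has the right sign, Eq. (9) gives

$$
\begin{aligned}
-\mathcal B={}&2n\big[(1-c^2)y_\parallel^2+\mathbf y_\perp^2\big]+s_T\big[(c_b^2-c^2)z_\parallel^2+c_b^2\,\mathbf z_\perp^2\big]\\
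&-\frac{1}{V_{nn}}\big[2(\mu c-w)\,y_\parallel-V_{nT}\,c\,z_\parallel\big]^2 .
\end{aligned}
$$

This is a positive form minus one square. By the Cauchy–Schwarz inequality it is positive definite if and only if $\Gamma(c)<V_{nn}$, where

$$
\Gamma(c)=\frac{2(\mu c-w)^2}{n(1-c^2)}+\frac{V_{nT}^2\,c^2}{s_T(c_b^2-c^2)}. \tag{22}
$$

The choice $c=0$ is case (a), and it gives the Landau condition $2w^2<nV_{nn}$. In case (b) it suffices that

$$
\Gamma_{\min}:=\inf_{|c|<c_b}\Gamma(c)<V_{nn}.
$$

### C. Failure of the limit beyond this condition

Take $e=0$, no external fields, and a homogeneous state with the bath at rest and $\hat{\mathbf e}$ along $x^1$. Suppose that $V_{nT}\ne0$ and $\Gamma_{\min}>V_{nn}$.

For plane waves with covector $k=\kappa(c,-\hat{\mathbf e})$, put $\delta u=yk$ and $\delta\theta=zk$. The linearized field equations are

$$
\begin{aligned}
&2n\,(k\cdot k)\,y+4R\,(u\cdot k)\,\delta R=0,\\
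&s_T\kappa^2(c^2-c_b^2)\,z-2RV_{nT}\,\kappa c\,\delta R=0,\\
&-4nV_{nn}\,\delta R+4R\,(u\cdot k)\,y-2RV_{nT}\,\kappa c\,z=-2\varepsilon^2(k\cdot k)\,\delta R .
\end{aligned}
$$

For non-real $c$, the first two equations determine $y$ and $z$ from $\delta R$. Every growing mode therefore has $\delta R\neq0$. Eliminating $y$ and $z$ gives

$$
\varepsilon^2\kappa^2=\frac{2n\,[\Gamma(c)-V_{nn}]}{1-c^2}. \tag{23}
$$

On $(-c_b,c_b)$ the right side is positive and diverges at both ends. It thus has a positive minimum at some $c_*$. If $\varepsilon^2\kappa^2$ is slightly below that minimum, Rouché's theorem gives roots near $c_*$, and none of them can be real. They come in conjugate pairs, so one mode grows at a rate of order $1/\varepsilon$.

The two-fluid equations lose hyperbolicity as well. For waves at an angle $\vartheta$ to the flow, their speeds solve $\Gamma(c)=V_{nn}$ with $w$ replaced by $w\cos\vartheta$. The minimum of this $\Gamma$ is continuous in $\vartheta$. It exceeds $V_{nn}$ at $\vartheta=0$ and vanishes at $\vartheta=\pi/2$. Just below the first angle at which it equals $V_{nn}$, the same argument gives non-real speeds.

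It remains to show that the growth survives the nonlinearity. Consider solutions depending only on $(t,x^1)$, with $\theta=d\chi$. Dividing $t$, $x^1$, $S$ and $\chi$ by $\varepsilon$ removes $\varepsilon$ from the equations. Call the new time $\tau$.

Each of $R$, $S$ and $\chi$ then obeys a wave equation whose second-order part involves only that unknown. So the deviation $X$ of $(R,\partial R,\partial S,\partial\chi)$ from the homogeneous state solves a symmetric hyperbolic system. By the linear energy estimate, the supremum $\gamma_*$ of the growth rates over all wave numbers is finite, and we have just shown that $\gamma_*>0$. Choose a real mode $X_1$ with wave number $\eta>0$ and growth rate $\gamma>\gamma_*/2$.

Construct $X^{(M)}=\sum_{j=1}^M\sigma^jX_j$ order by order in a small parameter $\sigma$, with $X_j(0)=0$ for $j\ge2$. Each $X_j$ has finitely many harmonics. Each harmonic solves a linear ordinary differential equation with forcing $O(e^{j\gamma\tau})$. Since $j\gamma>\gamma_*$ for $j\ge2$, induction gives $X_j=O(e^{j\gamma\tau})$. With $b=\sigma e^{\gamma\tau}$, the residual of $X^{(M)}$ is $O(b^{M+1})$.

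Let $X$ be the exact solution with the same data, and let $\Delta$ be the $H^2$ energy norm of $X-X^{(M)}$ over one period. While $\Delta$ is below a fixed small constant and $b$ is below a small $b_0(M)$, the energy estimate reads

$$
\frac{d\Delta}{d\tau}\le C_0\Delta+C_Mb^{M+1}.
$$

The constant $C_0$ is independent of $M$, because $b_0(M)$ can be chosen so that $X^{(M)}$ stays in a fixed small ball of $H^3$.

Fix $M$ with $(M+1)\gamma>C_0$. Then $\Delta\le Cb^{M+1}$, and after decreasing $b_0$ the solution exists until $b=b_0$. At that time the $L^2$ norm of $\delta R$ is at least $C_1b_0-Cb_0^2$, with $C_1>0$. This is a positive number independent of $\sigma$, provided $b_0$ is small enough.

Finally take $\sigma=\varepsilon^N$, with $\eta/\varepsilon$ an integer so that the solution is $2\pi$-periodic. Together with Sec. V B, this proves the following.

**Theorem 2.** *Let $V$ satisfy Eq. (2).*

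*(i) Theorem 1 applies to every smooth two-fluid flow with $n>0$ along which $2w^2<nV_{nn}$. If the bath is irrotational, it applies whenever $n>0$ and $\Gamma_{\min}<V_{nn}$ along the flow.*

*(ii) At a homogeneous state with $e=0$, $V_{nT}\neq0$ and $\Gamma_{\min}>V_{nn}$, the two-fluid equations are not hyperbolic. Moreover, for every $N\ge1$ there is a sequence $\varepsilon\to0$ of solutions of the field equations that start within $O(\varepsilon^N)$ of this state and reach $\|R-\bar R\|_{L^2}\ge b_1$ at a time $O(\varepsilon|\ln\varepsilon|)$. The constant $b_1>0$ is independent of $\varepsilon$ and $N$.*

The constant in the condition $\Gamma_{\min}<V_{nn}$ therefore cannot be improved.

## VI. The condensation temperature

For the potential (1), the condition $h=0$ reads $u\cdot u=V_n$, which gives

$$
n=\frac{T_c^2-T^2}{4},\qquad T_c^2=T_{SB}^2+\frac{4(\mu^2-w^2)}{\lambda}. \tag{24}
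$$

For $w=0$ this is the familiar high-temperature relation between the condensation and symmetry breaking temperatures [1]. Theorem 1 shows that it holds locally in time-dependent flows, up to $O(\varepsilon^2)$. Nothing singular happens to a condensate with $\mu^2>w^2$ when $T$ crosses $T_{SB}$.

Here $V_{nn}=\lambda$, $V_{nT}=\lambda T/2$ and $s=4aT^3-\lambda Tn/2$. Condition (2) reduces to $s>0$. By Theorem 2(i), the two-fluid limit therefore holds for an arbitrary smooth bath flow whenever

$$
\frac{\lambda}{\lambda+32a}\,T_c^2<T^2<T_c^2-\frac{8w^2}{\lambda}. \tag{25}
$$

The lower bound is the temperature at which the high-temperature potential (1) ceases to have positive entropy. The upper bound is the Landau condition.

An irrotational bath can go beyond this upper bound. As $T\uparrow T_c$ at fixed $\mu$ and $w$, the second term of Eq. (22) tends to $\lambda^2c^2/[16a(1-3c^2)]$. This is smaller than $\lambda$ exactly when $|c|<v_*$, where

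$$
v_*^2=\frac{16a}{\lambda+48a}. \tag{26}
$$

There are two cases.

- If $w<v_*|\mu|$, the choice $c=w/\mu$ cancels the first term of Eq. (22). Theorem 2(i) then applies at every temperature in an interval just below $T_c$.
- If $w>v_*|\mu|$, the inequality $\Gamma(c)\le\lambda$ would require both $|\mu c-w|\le\sqrt{\lambda n/2}$ and $|c|\le v_*+o(1)$. These are incompatible for small $n$, so Theorem 2(ii) applies to the neutral field just below $T_c$.

Thus $v_*$ is the exact critical counterflow velocity of this model at the transition. It remains finite even though the Landau bound on $w$ vanishes there.

## VII. Conclusions

The finite-temperature charged GP equation of Ref. [3], completed by the dynamics of the bath and of the electromagnetic field, has the relativistic two-fluid equations as a controlled limit. The error is of order $\varepsilon^2$, and all corrections follow from linear equations. For an irrotational bath, the single function (22) separates convergence from nonlinear instability.

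The results have the following limits.

- They require a nonvanishing condensate and prepared data, so they exclude vortex cores, shocks and the surface $T=T_c$. At zero temperature, Refs. [12, 13] allow vacuum and less prepared data, with weaker conclusions.
- We have not settled the borderline $\Gamma_{\min}=V_{nn}$, or the case of a rotational bath beyond the Landau condition. The nonlinear instability is proved only for $e=0$.
- The bath is ideal. Dissipation is expected to lower the critical velocity to the energetic one (Andersson and Schmitt [19]).
- The effective potential is an input, and the trap shift of $T_c$ at fixed particle number computed in Ref. [3] is not revisited.
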